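\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\tsix}{$\Theta_6$-graph}
\newcommand{\half}{half-$\Theta_6$-graph}
\title{Optimal Expected Routing Ratios in $\Theta_6$ and Half-$\Theta_6$ Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online routing in the \tsix{} and the \half{} of a dense Poisson point process. We prove that in every direction the best expected routing ratio, over all online algorithms, converges to a limit. This limit can be approached arbitrarily closely by a deterministic constant-memory algorithm that keeps the optimal worst-case ratio, which is $2$ or $5/\sqrt3$.

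We also improve the expected ratios of Bose, De Carufel and Devillers. In the worst direction they drop from $1.216$ to $1.136$ in the \tsix, from $1.216$ to $1.152$ for positive routing in the \half, and from $1.404$ to $1.192$ for negative routing. Without memory, simple worst-case optimal algorithms achieve $1.150$ in the \tsix{} and, outside a single direction in each cone, $1.236$ for negative routing, where the previous value was $1.58$.
\end{abstract}

\section{Introduction}

An online routing algorithm carries a message from a vertex $s$ to a vertex $t$ of a geometric graph, and discovers the graph only through the neighbours of the vertices it visits. Its \emph{routing ratio} is the length of its route divided by $\|st\|$. For the \tsix{} and the \half, the best worst-case ratios are known exactly~\cite{BFRV}.

Bose, De Carufel and Devillers~\cite{BDD} showed that some worst-case optimal algorithms do much better on a Poisson point process. Their algorithms are built from forward-routing and side-routing, neither of which compares the directions of the available edges. This leaves two questions. How small can the expected ratio be? And does an optimal worst case cost anything in expectation?

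\subsection{Contribution}

Our first contribution answers the second question. There is a convex, positively homogeneous function $\rho$ that gives the optimal expected ratio in each direction, even for algorithms that are randomized, know the intensity and remember everything. For every $\varepsilon>0$, a deterministic constant-memory algorithm that does not know the intensity achieves $\rho+\varepsilon$ in all directions and is optimal in the worst case. We give explicit bounds on $\rho$ that improve the maximum and the average in every row of the main theorem of~\cite{BDD} (Theorem~\ref{t:main}).

Our second contribution is a pair of simple memoryless algorithms, also optimal in the worst case, whose expected ratios have closed forms (Theorem~\ref{t:memoryless}). Averaged over the directions, the ratio drops from $1.161$ to $1.124$ in the \tsix, and from $1.431$ to $1.218$ for negative routing. The latter also beats the value $1.341$ obtained in~\cite{BDD} with memory.

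We do not obtain a closed form for $\rho$, and we do not claim that our numerical bounds are tight. The algorithm of Theorem~\ref{t:main} uses a local rule that is only shown to exist, and its memory depends on $\varepsilon$. For positive routing in the \half, our improvement needs memory.

\subsection{The \tsix{} and Half-\tsix}

Let $e_i=(\cos\frac{i\pi}3,\sin\frac{i\pi}3)$. These vectors bound six cones around each point. The cones spanned by $(e_1,e_2)$, $(e_3,e_4)$ and $(e_5,e_0)$ are \emph{positive}, and are coloured blue, red and green. The others are \emph{negative}. The \emph{canonical triangle} $T_{pq}$ is the equilateral triangle cut from the cone of $p$ containing $q$ by a line through $q$. If it is empty, $q$ is the \emph{successor} of $p$ in that cone. The \half{} joins each point to its successors in the positive cones, and the \tsix{} does so in all cones. The \tsix{} is thus the union of the \half{} and of a mirror version of it. All edges are undirected.

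Routing in the \half{} is \emph{positive} or \emph{negative} according to the cone of $s$ that contains $t$. Points are in general position, except that $t$ may lie on a cone boundary of $s$, which we count as positive. We write $\theta\in[0,\frac\pi6]$ for the angle between $t-s$ and the nearest cone boundary.

Call the canonical triangles of positive cones \emph{$\nabla$-triangles}. The \half{} is the Delaunay triangulation defined by empty $\nabla$-triangles~\cite{BGHI}. If a $\nabla$-triangle with $p$ on its boundary contains another point, then it contains a neighbour of $p$, as one sees by shrinking it towards $p$. So $p$ can test such triangles for emptiness. In particular, it can tell to which half of the \tsix{} its edges belong, and what its neighbours would be if a given point were inserted.

We use the coordinates $(u,v)$ for the vector $ue_5+ve_1$, and call $y=v-u$ its \emph{height}. Then
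\[
\|(u,v)\|=\sqrt{u^2-uv+v^2},\qquad e_0=(1,1),\qquad f:=(1,2)/\sqrt3,
\]
where $f$ is the unit bisector of the negative cone $(e_0,e_1)$. The blue cone is $\{u<0<v\}$ and the green cone is $\{0<v<u\}$. A $\nabla$-triangle has the form $\{v\ge v_0,\ u\le u_0,\ y\le y_0\}$. We put $\Hp=\{v>0\}$.

\subsection{The Poisson Point Process}

The vertex set is $X\cup\{s,t\}$, where $X$ is a Poisson point process of intensity $\lambda\to\infty$ and $\|st\|=1$. Equivalently, we give $X$ intensity one for the measure $\mathrm{d}u\dd v$ and let $n=\|st\|$ tend to infinity in a fixed direction. A canonical triangle of side $r$ is then empty with probability $e^{-r^2/2}$. \emph{With high probability} means with probability tending to one.

We use the Slivnyak--Mecke formula, and the fact that the part of $X$ not yet uncovered by a sequence of adaptive sweeps is still a Poisson process~\cite{LP}. Let $\Ev$ be the event that no empty canonical triangle of side $\log n$ meets the disk of radius $10n$ around $s$. By a union bound, $\Ev$ holds with high probability. On $\Ev$, all edges that we use have length at most $\log n$.

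\subsection{The Online Routing Model}

An \emph{online algorithm} knows $t$ and learns the coordinates of the neighbours of each vertex it visits. Unless stated otherwise, it may be randomized, depend on $\lambda$ and use unlimited memory. Its decision rules are arbitrary measurable functions. It is \emph{memoryless} if each step is determined by $t$, the current vertex and its neighbours. It has \emph{constant memory} if the message also carries a bounded number of coordinates, lengths and counters. We allow these to be updated along the route, whereas the algorithms of~\cite{BDD} store at most the coordinates of $s$.

\subsection{Previous Work}

Chew~\cite{Chew} proved that the \half{} is a $2$-spanner. Bose, Fagerberg, van Renssen and Verdonschot~\cite{BFRV} obtained the optimal worst-case routing ratios: $2$ for positive routing and for the \tsix, and $5/\sqrt3$ for negative routing. Their method was extended to arbitrary triangles in~\cite{BDS}.

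We take two facts from~\cite[Sections~2 and~4]{BDD}. Put
\[
g(z)=\sqrt{1-z+z^2},\qquad
\Gamma(z)=\int_0^z g=\tfrac14+\tfrac14(2z-1)g(z)+\tfrac38\ln\bigl(2z-1+2g(z)\bigr),
\]
and $\kappa=\Gamma(1)=\frac12+\frac38\ln3$.
\begin{itemize}
\item \emph{Forward-routing} repeatedly moves to the successor in a fixed cone. Its steps are independent and identically distributed (i.i.d.), and their mean is parallel to the bisector. Its length per unit of progress is $\tau_1=2\kappa/\sqrt3\simeq1.0531$.
\item The points below a horizontal line whose blue successor is above it form a path, the \emph{side path} of the line. The other boundary directions are symmetric. \emph{Side-routing} follows this path. Its mean length per unit of progress is $\tau_2=4\kappa/3\simeq1.2160$. By the ergodic theorem, its length and its number of edges obey laws of large numbers.
\end{itemize}
We know of no improvement of the expected ratios of~\cite{BDD}. Other fixed navigation rules on Poisson processes are studied in~\cite{BTZ,Bor,BM}, and paths in the Poisson--Delaunay triangulation in~\cite{CD}.

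Our definition of $\rho$ adapts the subadditive argument of first-passage percolation~\cite{HW}. Falling back on a competitive algorithm when a budget runs out is a known device in online optimization, see for example~\cite{MNS}. Our flat step with $k=1$ was suggested by the dual paths of directed forests, as used in~\cite{CSST}.

\section{Three Routing Building Blocks}

\subsection{Safe Steps}

Let $p$ be a vertex of the \half. Suppose that $t$ is in a negative cone of $p$, and let $r$ be the side of $T_{tp}$. Two positive cones of $p$ cut triangles off $T_{tp}$: the \emph{near corner}, of side $\sigma$, and the \emph{far corner}, of side $r-\sigma\ge\sigma$. Define
\[
\Psi(x)=2\max_i\langle x,e_i\rangle,\qquad
\bar\Phi(t-p)=\begin{cases}\Psi(t-p)&\text{in a positive cone,}\\
2r+\sigma=\Psi(t-p)+2\sigma&\text{in a negative cone.}\end{cases}
\]
The function $\bar\Phi$ is Lipschitz and positively homogeneous, and $\bar\Phi(x)\ge\sqrt3\|x\|$. In positive cones $\bar\Phi(x)\le2\|x\|$, with equality only on the boundary. In negative cones $\bar\Phi(x)\le\frac5{\sqrt3}\|x\|$, with equality only on the bisector.

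The \emph{safe steps} from $p$ and the \emph{potential} $\Phi(p)\le\bar\Phi(t-p)$ are as follows.
\begin{itemize}
\item[(A)] If $t$ is in a positive cone, go to the successor in that cone. Here $\Phi=\bar\Phi$.
\item[(B)] If $t$ is in a negative cone and a corner is empty, let $\sigma'$ be the side of the largest empty corner. Take one step of side-routing along the side of $T_{tp}$ that joins this corner to $t$. Here $\Phi=2r-\sigma'$.
\item[(C)] Otherwise, go to the successor in the near corner, or to any neighbour in the cone containing $t$. Here $\Phi=\bar\Phi$.
\end{itemize}

\begin{lemma}[\cite{BFRV}, see also \cite{BDS}]\label{l:safe}
A safe step from $p$ to $q$ stays in the smallest $\nabla$-triangle containing $p$ and $t$, and $\|pq\|+\Phi(q)\le\Phi(p)$.
\end{lemma}

Since we exploit the freedom in (C), we recall why that case holds. A neighbour $q$ in the cone containing $t$ lies in $T_{tp}$, for otherwise $T_{qp}$ would contain a corner. Either kind of step decreases $r$ by some $\delta\ge0$ and the side of the chosen corner by some $\delta'\ge0$, and has length at most $\delta+\delta'$.

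\emph{Safe routing} iterates safe steps, always choosing the successor in (C). In the \tsix, we let $\Phi$ be the smaller of the potentials of the two halves, and take a safe step in the half that attains it, preferring (B) in a tie. The inequality of Lemma~\ref{l:safe} still holds. As $t$ is in a positive cone for one of the halves, we have $\Phi(p)\le\Psi(t-p)$, and we set $\bar\Phi=\Psi$ for this graph.

\subsection{Flat Steps in the Half-\tsix}

Put the current vertex at the origin and fix $k\in(0,1]$. A point of $\Hp$ is \emph{flat} if $y<kv$, that is, if $u>(1-k)v$. Otherwise it is \emph{steep}. The \emph{flat step} goes to the flat neighbour with the smallest $u$. The green successor is flat, so it is always a candidate.

\begin{lemma}\label{l:flat}
Let $q$ be a flat vertex, and let $a$ be the lowest vertex in $\{v>0,\ u<u(q)\}$. The flat step goes to $q$ if and only if $a$ is steep and higher than $q$.
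\end{lemma}

\begin{proof}
A vertex $q'$ with $u(q'),v(q')>0$ is a neighbour of the origin exactly when
\[
\{v>0,\ u<u(q'),\ y<\max(y(q'),0)\}
\]
is empty. If $a$ is steep and higher than $q$, then $y(a)>0$ and $q$ is a neighbour. A neighbour $q'\ne a$ in $\Hp$ with $0<u(q')<u(q)$ is higher than $a$, which forces $u(q')<u(a)$. Steepness reads $(1-k)y\ge ku$, so $q'$ is steep as well.

Conversely, if the step goes to $q$, then $a$ is higher than $q$. Either $u(a)<0$, or $a$ is a neighbour with smaller $u$ than $q$. In both cases $a$ is steep.
\end{proof}

\subsection{Second-Chance Steps in the \tsix}

Write the successors in the two cones adjacent to $e_0$ as $r_\pm\bigl((1-z_\pm)e_0+z_\pm e_{\pm1}\bigr)$, with $z_\pm\in[0,1]$. The \emph{second-chance step} in direction $e_0$ inspects the one with the smaller $r$. It goes there if $z\le\frac23$, and goes to the other one otherwise. The other five directions are symmetric.

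\section{Worst-Case Optimal Routing Algorithms}

\subsection{Memoryless Routing in the \tsix}\label{s:mtheta}

At $p$, let $e_i$ be the boundary direction nearest to $t-p$. If their angle is at most $\frac\pi{12}$, propose the second-chance step in direction $e_i$. Otherwise, propose the successor in the cone containing $t$. Go to the proposed vertex $q$ if it exists and $\|pq\|+\Psi(t-q)\le\Phi(p)$. Otherwise take a safe step.

\subsection{Memoryless Negative Routing}\label{s:mneg}

Take safe steps, and resolve (C) as follows. Apply a symmetry of the system of positive cones so that $t-p$ lies between $f$ and $e_1$. The near corner is then green. Take the flat step with $k=1$. It leads to the green successor or into the cone containing $t$, so it is safe.

\subsection{Routing on a Budget}\label{s:budget}

Let $B=\frac5{\sqrt3}\|st\|$ for negative routing and $B=2\|st\|$ otherwise. If the message has reached $p$ after travelling a length $L$, its \emph{slack} is
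\[
S=B-L-\bar\Phi(t-p).
\]
An algorithm \emph{routes on a budget} if it starts with some safe steps and then follows an arbitrary rule, with one proviso. As soon as the next step is undefined or would make the slack negative, it switches to safe routing for good.

\begin{lemma}\label{l:wc}
The three algorithms above have worst-case ratio at most $5/\sqrt3$ for negative routing and at most $2$ otherwise.
\end{lemma}

\begin{proof}
The inequality $L+\Phi(p)\le B$ holds at $s$. Safe steps preserve it by Lemma~\ref{l:safe}, and every other step is tested against it. A route of bounded length in a locally finite point set is finite, so it ends at $t$.
\end{proof}

\section{Probabilistic Analysis}

In Sections~\ref{s:sc} and~\ref{s:fl} we analyze the two new steps. In Section~\ref{s:opt} we define the optimal ratio, and in Section~\ref{s:decoy} we bound it.

\subsection{Routing Ratio of Second-Chance Steps}\label{s:sc}

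Let $\gamma=(2\sqrt2-1)/3$ and
\[
\tau_3:=\frac{\Gamma(2/3)+\gamma\kappa}{5/9+3\gamma/4}\simeq1.1426 .
\]

\begin{lemma}\label{l:sc}
Consider a route made of second-chance steps in direction $e_0$ and of forward steps in the cone $(e_0,e_1)$, where the type of each step depends only on the previous steps. The steps of each type are i.i.d. The mean second-chance step is parallel to $e_0$, and its mean length is $\tau_3$ times its mean progress.
\end{lemma}

\begin{proof}
A step of either type to $q$ is determined by the points of the rhombus $0<u,v\le\max(u(q),v(q))$. This rhombus and the earlier ones are disjoint from the quadrant $\{u>u(q),\ v>v(q)\}$, which contains the next one. This gives independence.

The variables $z_\pm$ are uniform, $\Pr[r_\pm>r]=e^{-r^2/2}$, and all four are independent. Hence $\E\max(r_+,r_-)=(2\sqrt2-1)\,\E\min(r_+,r_-)$. A successor with parameters $(r,z)$ has length $rg(z)$ and progress $r(1-z/2)$. In units of $\E\min(r_+,r_-)$, the mean length is therefore $\Gamma(2/3)+\gamma\kappa$ and the mean progress is $5/9+3\gamma/4$. The transverse drift vanishes by symmetry.
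\end{proof}

\subsection{Routing Ratio of Flat Steps}\label{s:fl}

Flat steps are not independent, because the blue successor limits which points are neighbours. We follow its law instead. Let $\omega$ be a configuration in $\Hp$, let $q$ be the end of the flat step, and let $\omega'=(\omega-q)\cap\Hp$. Let $b(\omega)$ be the lowest point in the blue cone, recorded by $h=y(b)$ and $d=v(b)\in(0,h)$. All densities of configurations are taken with respect to the Poisson law. Put
\[
M(h)=\int_0^\infty e^{-vh-v^2/2}\dd v,\qquad\text{so that}\qquad M'(h)=hM(h)-1.
\]

\begin{lemma}\label{l:density}
\textup{(i)} If $\omega$ is Poisson, then $\omega'$ has density $\int_0^hM+k(\frac h2-d)M(h)$.

\textup{(ii)} If $k=1$ and $\omega$ has density proportional to $2h-d$, then so does $\omega'$.
\end{lemma}

\begin{proof}
Let $\omega$ be Poisson, let $a$ be as in Lemma~\ref{l:flat}, and let $w,F\ge0$. We compute $\E[w(a)F(\omega')]$ by applying the Slivnyak--Mecke formula to $q=(u,v)$ and conditioning on $\omega'$.

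Suppose that $a-q$ has height $h'>0$ and second coordinate $d'>-v$. Then $q$ is flat and $a$ is steep exactly when
\[
(1-k)v<u<(1-k)v+h'-kd'.
\]
The triangle that must be empty has side $v+h'$. Its part outside $q+\Hp$ has area $vh'+v^2/2$. Either $a-q=b(\omega')$, or $d'<0$ and $h'$ is smaller than the height of $b(\omega')$. Therefore $\E[w(a)F(\omega')]=\E[I(b(\omega))F(\omega)]$, where
\begin{align*}
I(h,d)&=J(h,d)+\int_0^h\!\int_{-\infty}^0J(h',d')\dd d'\dd h',\\
J(h,d)&=\int_{\max(0,-d)}^\infty e^{-vh-v^2/2}\int_{(1-k)v}^{(1-k)v+h-kd}w(u+d-h,\,v+d)\dd u\dd v .
\end{align*}

For (i), take $w=1$. Then $J(h,d)=(h-kd)M(h)$ for $d>0$, and
\[
\int_{-\infty}^0J(h,d')\dd d'=\int_0^\infty\Bigl(vh+\frac{kv^2}2\Bigr)e^{-vh-v^2/2}\dd v=-hM'(h)+\frac k2M''(h).
\]
The integral of this over $(0,h)$ is $\int_0^hM-(1-\frac k2)hM(h)$, which gives (i).

For (ii), the steep points are those of the blue cone, so $a=b(\omega)$. Take $w=2y-v$. The inner integral in $J$ equals $(h-d)(v+h)$. The substitution $A=vh+v^2/2$ gives $J(h,d)=h-d$ for $d>0$, and
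\[
\int_{-\infty}^0J(h,d')\dd d'=\int_0^\infty Ae^{-A}\dd A=1.
\]
Hence $I(h,d)=2h-d$.
\end{proof}

We also need the law of the step when $\omega$ is Poisson. Let $r=u(q)+y(a)$ be the side of the empty triangle. By Lemma~\ref{l:flat}, the variables $(u,v)=q$, $r$ and $v(a)$ have joint density
\begin{equation}\label{e:step}
e^{-r^2/2}\qquad\text{on}\qquad q\text{ flat},\quad r>\max(u,v),\quad 0<v(a)<\min\Bigl(r,\frac{r-u}k\Bigr).
\end{equation}
Define $\tau_4:=\sqrt3\,\bigl(\frac{11}{24}+\frac{31}{160}\ln3\bigr)\simeq1.1625$.

\begin{lemma}\label{l:one}
There is a constant $c>0$ such that, almost surely, $m$ flat steps with $k=1$ from the origin of $X\cup\{0\}$ end at $cmf+o(m)$ and have total length $c\tau_4m+o(m)$.
\end{lemma}

\begin{proof}
Given $b(\omega)$, the step sweeps the triangle $\{v>0,\ u<u(q),\ y<h\}$. If $v(q)<d$, the old blue successor is also that of $q$. Otherwise it is outside $q+\Hp$, and the sweep for the new one starts at the same height. In both cases, everything uncovered in $q+\Hp$ lies in the canonical triangle of $q$ and its blue successor. So the states $(h,d)$, together with the steps, form a Markov chain.

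From any state, $q$ can have $v(q)>d$ and a height arbitrarily close to $h$. The law of the next state therefore dominates a measure equivalent to Lebesgue measure on $\{0<d<h\}$. Hence the stationary chain given by Lemma~\ref{l:density}(ii) is ergodic. Its initial law is equivalent to the Poisson law, so the ergodic theorem applies almost surely under both.

For the stationary step, we weight~\eqref{e:step} by $2y(a)-v(a)$. Integrating over $v(a)$ gives the factor $\frac32(r-u)^2$. Thus $q=r\,(\xi,\zeta)$, where $(\xi,\zeta)$ is independent of $r$ and has density proportional to $(1-\xi)^2$ on the unit square. Now
\[
\iint(1-\xi)^2\,(\xi,\zeta)\dd\xi\dd\zeta=\Bigl(\frac1{12},\frac16\Bigr)=\frac{\sqrt3}{12}f.
\]
Splitting the square along its diagonal gives
\[
\iint(1-\xi)^2\|(\xi,\zeta)\|\dd\xi\dd\zeta
=\frac\kappa{30}+\int_0^1\Bigl(\frac13-\frac z2+\frac{z^2}5\Bigr)g(z)\dd z
=\frac{11}{96}+\frac{31}{640}\ln3 ,
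\]
where we used $\int_0^1zg=\frac\kappa2$ and $\int_0^1(z-\frac12)^2g=\frac5{32}-\frac9{128}\ln3$. The quotient of the two results is $\tau_4$.
\end{proof}

\subsection{The Optimal Ratio}\label{s:opt}

Fix one of the two graphs. For a location $z$, let $[z]$ be the lowest point of $X$ in the blue cone of $z$. Let $D(z)$ be the length of the longest edge at $z$ in the \half{} of $X\cup\{z\}$. It has a Gaussian tail.

From any vertex $p$ we can \emph{travel} to $[z]$ online and with constant memory. We simulate safe routing to $z$ in the \half{} of $X\cup\{z\}$, stop just before $z$, and follow the cycle of neighbours of $z$ until we reach $[z]$. This cycle consists of three chains, each monotone in two coordinates. So the length travelled is at most $3\|pz\|+O(D(z))$.

Let $c(x)$ be the infimum of the expected length of an online route from $[0]$ to $[x]$ in the graph of $X$, where $x$ is known to the algorithm.

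\begin{lemma}\label{l:rho}
The limit $\rho(x)=\lim_{n\to\infty}c(nx)/n$ exists, uniformly on the unit circle. It is convex and positively homogeneous.
\end{lemma}

\begin{proof}
Having reached $[x]$, we can forget everything and run a translated algorithm. As $X$ is stationary, $c(x+x')\le c(x)+c(x')$. Travelling gives $c(x)=O(1+\|x\|)$, and hence $|c(x)-c(x')|=O(1+\|x-x'\|)$. Fekete's lemma yields the limit, the last estimate makes it uniform, and subadditivity passes to the limit.
\end{proof}

\begin{lemma}\label{l:drift}
Suppose that, for arbitrarily large $n$, some online algorithm started at the origin of $X\cup\{0\}$ travels an expected length at most $\ell n+o(n)$ and stops at a vertex $P_n$ with $\E\|P_n-n\mu\|=o(n)$. Then $\rho(\mu)\le\ell$.
\end{lemma}

\begin{proof}
Let $T$ be the canonical triangle of area $A$ in the blue cone of the origin, and let $N=|X\cap T|$. By Lemma~\ref{l:safe}, $X\cap T$ induces a connected graph. Starting from $[0]$, we explore it at an expected cost that depends only on $A$. If $N\ge(1-\delta)A$, we move to a uniformly random $s'\in X\cap T$ and run the given algorithm from there. In all cases we finish by travelling to $[n\mu]$.

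For $F\ge0$, the Slivnyak--Mecke formula gives
\[
\E\bigl[F(X-s');\ N\ge(1-\delta)A\bigr]\le\frac{\E F(X\cup\{0\})}{1-\delta}.
\]
Hence $\rho(\mu)\le\ell/(1-\delta)+3\|\mu\|\Pr[N<(1-\delta)A]$. Let $A\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{Flat Steps with Decoys}\label{s:decoy}

For $k<1$ we do not know the stationary law of flat steps. Lemma~\ref{l:density}(i) suggests, however, that a flat step leaves the blue cone emptier than a Poisson process. We restore the Poisson law by adding imaginary points. For $0<k<1$ and $j=1-k$, put
\begin{equation}\label{e:ell}
\mu_k=\Bigl(1-\frac k2,\ \frac12+\frac k4\Bigr),\qquad
\ell_k=\frac{7\kappa-5\Gamma(j)+2g(j)^3-2-2j^4\Gamma(1/j)}{8k}.
\end{equation}

\begin{lemma}\label{l:decoy}
In both graphs, $\rho(\mu_k)\le\ell_k$.
\end{lemma}

\begin{proof}
\emph{One step.} Let $\omega$ be Poisson and let $\psi$ be positively homogeneous of degree one. Without the condition that $q$ is flat, \eqref{e:step} would also give each steep $q$ with $u>0$ the density $\int_v^\infty re^{-r^2/2}\dd r=e^{-v^2/2}$. Subtracting this term and rescaling, we find
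\[
\sqrt{\tfrac2\pi}\;\E\psi(q)=3\int_0^1\!\!\int_0^1\min\Bigl(1,\frac{1-\xi}k\Bigr)\psi(\xi,\zeta)\dd\xi\dd\zeta-\int_0^j\psi(\xi,1)\dd\xi .
\]
Taking for $\psi$ the two coordinates gives $\mu_k$. Taking the norm gives $\ell_k$. To see this, write $\min(k,1-\xi)=(1-\xi)-\max(j-\xi,0)$ and use $\int_0^jzg=\frac12\Gamma(j)+\frac13(g(j)^3-1)$ together with the following consequence of Euler's identity, for $i=0,1$:
\[
(i+3)\int_0^j\!\!\int_0^1\xi^i\,\|(\xi,\zeta)\|\dd\zeta\dd\xi=j^{i+3}\Gamma(1/j)+\int_0^jz^ig(z)\dd z .
\]

\emph{Decoys.} In the half-plane $\Hp$ of the current vertex, we maintain a configuration $\omega$ made of real points and of imaginary \emph{decoys}, with two properties:
\begin{itemize}
\item all decoys are in the blue cone;
\item each real point missing from $\omega$ has a decoy at the same height and with larger $v$.
\end{itemize}
Then $b(\omega)$ is the lowest among the decoys and the real blue successor, with ties going to the decoy. The neighbours in $\omega$ with $u>0$ are exactly the real neighbours in $\Hp$ with $u>0$ that are lower than $b(\omega)$. So the flat step of $\omega$ can be found online and follows a real edge. As it increases $u$ and $v$, both properties pass to $\omega'$.

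Suppose that $\omega$ is Poisson, and let $(h,d)$ now describe $b(\omega')$. We modify $\omega'$ in two ways, each of which preserves the two properties.

First, by Lemma~\ref{l:density}(i), the conditional density of $d$ given $h$ is decreasing on $(0,h)$. Its distribution function therefore satisfies $F_h(d)\ge d/h$. Replace $b(\omega')$ by a decoy at height $h$ with second coordinate $hF_h(d)\ge d$. This coordinate is uniform, so the configuration now has density $\int_0^hM$.

Second, draw $r\in(0,h)$ with density proportional to $M(r)$. The pair formed by $r$ and the configuration has density $M(r)\mathbf 1_{r<h}$. Given $r$, the configuration is thus a Poisson process conditioned to have no point below height $r$ in the blue cone. Fill that triangle with an independent Poisson process of decoys.

The result is exactly Poisson. By induction, every step has the law computed above.

\emph{Independent rounds.} The steps may still be correlated, so we restart after $m$ of them. Let $p$ be the vertex reached. The real points on which these steps depend have been uncovered by sweeps inside $\{u\le u(p)\}$. Let $V$ be the largest value of $v$ in the swept region. Then $V-v(p)$ is at most the maximum of $m$ variables which, apart from the first, have the same integrable law. So its mean is $o(m)$.

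Discard the decoys and follow green successors until $v>V$. These steps are i.i.d.\ and independent of the past, so by Wald's identity their expected total length is $o(m)$. In the current half-plane, all that has been uncovered is now a union of empty triangles, and it lies in the blue cone. Fill it with Poisson decoys. The configuration is then Poisson and independent of the past.

Repeating this gives i.i.d.\ rounds. Divided by $m\sqrt{\pi/2}$, their mean displacement is $\mu_k+o(1)$ and their mean length is $\ell_k+o(1)$ as $m\to\infty$. The law of large numbers, Lemma~\ref{l:drift} and the continuity of $\rho$ finish the proof.
\end{proof}

\section{Wrap Up}

In the tables, averages are taken over uniformly distributed $\theta$, and our values are rounded up.

\begin{theorem}\label{t:main}
Consider the \tsix{} or the \half{} on $X\cup\{s,t\}$, where $\|st\|=1$ and $X$ is a Poisson point process of intensity $\lambda\to\infty$.
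\begin{enumerate}
\item[(a)] Every online algorithm has expected routing ratio at least $\rho(t-s)-o(1)$.
\item[(b)] For every $\varepsilon>0$, there is a deterministic constant-memory algorithm, independent of $\lambda$, whose expected ratio is at most $\rho(t-s)+\varepsilon+o(1)$ in every direction. On every point set, its ratio is at most $5/\sqrt3$ for negative routing and at most $2$ otherwise. With unbounded memory, the same holds with $\varepsilon=0$.
\item[(c)] On the unit circle, $\rho$ satisfies the following upper bounds.
\end{enumerate}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Routing & maximum & average & maximum in \cite{BDD} & average in \cite{BDD}\\\hline
$\Theta_6$ & $1.136$ & $1.103$ & $1.2160$ & $1.1612$\\
Half-$\Theta_6$, positive & $1.152$ & $1.105$ & $1.2160$ & $1.1612$\\
Half-$\Theta_6$, negative & $1.192$ & $1.180$ & $1.4041$ & $1.3408$\\\hline
\end{tabular}
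\end{center}
\end{theorem}

\begin{proof}
We return to the scale where $\|st\|=n$.

\medskip\noindent\textbf{Part (a).} An algorithm for $X\cup\{s,t\}$ can be simulated on $X\cup\{s\}$ until just before its step to $t$. It then stops at expected distance $O(1)$ from $t$, and Lemma~\ref{l:drift} applies.

\medskip\noindent\textbf{Part (c).} By symmetry it suffices to consider angles in $[-30^\circ,30^\circ]$ with $e_0$. In the \half, the negative angles correspond to positive routing. We have the following bounds.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Direction & green bisector & $\mu_{1/3}$ & $\mu_{1/2}$ & $\mu_{2/3}$ & $\mu_{5/6}$ & $f$\\\hline
Angle & $-30^\circ$ & $-16.996^\circ$ & $-8.948^\circ$ & $0^\circ$ & $9.515^\circ$ & $30^\circ$\\
$\rho$ at most & $1.0531$ & $1.0947$ & $1.1214$ & $1.1511$ & $1.1808$ & $1.1626$\\\hline
\end{tabular}
\end{center}
The four middle entries are $\ell_k/\|\mu_k\|$, by Lemma~\ref{l:decoy} and~\eqref{e:ell}. The first is Lemma~\ref{l:drift} applied to forward-routing. The last follows from Lemmas~\ref{l:one} and~\ref{l:drift}, where we stop the route if its length exceeds its almost sure asymptotic value by a factor $1+\delta$, and let $\delta\to0$.

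Between two consecutive directions, convexity bounds $\rho$ by the linear form that takes the two tabulated values $c_1$ and $c_2$. Over an arc of angle $\Delta$, this form has integral $(c_1+c_2)\tan\frac\Delta2$. For positive routing, the integrals add up to less than $0.57855$, and the maximum is at $0^\circ$. For negative routing, they add up to less than $0.6176$, and the maximum is the norm of the last form, which is less than $1.192$. Dividing the integrals by $\frac\pi6$ gives the last two rows.

In the \tsix, the mirror image of $\mu_{1/2}$ in the direction $e_0$ is also available. So on $[-8.948^\circ,0^\circ]$ we may use the form $\frac{16}{11}\ell_{1/2}\langle x,e_0\rangle$, whose coefficient is less than $1.1353$. The integrals over $[-30^\circ,0^\circ]$ now add up to less than $0.5774$, which gives the first row.

\medskip\noindent\textbf{Part (b).} We obtain $\rho+O(\varepsilon)$ with an absolute implied constant, which suffices.

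\emph{Blocks.} By Lemma~\ref{l:rho}, we can fix $R\ge1/\varepsilon$ such that $c(x)\le\rho(x)+\varepsilon R$ whenever $\|x\|=R$. Fix a finite set $\mathcal D$ of such vectors whose directions are $\varepsilon$-dense. For each $x\in\mathcal D$, take an algorithm from $[0]$ to $[x]$ with expected length at most $c(x)+1$. By fixing its random seed, we may assume that it is deterministic.

Interrupt this algorithm after $K$ steps, or at a vertex of degree more than $K$, or before it moves to a vertex at distance more than $K$ from the origin. In those cases, finish by travelling to $[x]$. We call the result a \emph{block}. It uses constant memory. By dominated convergence, we can fix $K$ so that its length $W$ satisfies $\E W\le\rho(x)+3\varepsilon R$.

Blocks are local in the following sense. There is a constant $C$ such that, for all large $r$, if no empty canonical triangle of side $r$ meets the disk of radius $Cr$ around the origin, then $W\le Cr$ and $W$ depends only on the points within distance $2Cr$. The hypothesis fails with probability $e^{-\Omega(r^2)}$. On a bounded disk, the Poisson law is continuous in the intensity for the total variation distance. Hence $\E W\le\rho(x)+4\varepsilon R$ for all intensities close enough to one.

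\emph{The algorithm.} It routes on a budget (Section~\ref{s:budget}), so Lemma~\ref{l:wc} gives the worst-case bounds. It has three phases.
\begin{enumerate}
\item Take safe steps until their number $m$ and the slack $S$ satisfy $mS\ge\|st\|$.
\item Follow blue successors until their number $m'$ and the height $h$ gained satisfy $m'^3h\ge\|st\|$. Let $N=\lceil\sqrt{\pi/2}\,m'\|st\|/h\rceil$.
\item Take $\|st\|/N$ as the unit of length and $s$ as the origin. Let $z_0$ be an integer point nearest to the current vertex, and let $x\in\mathcal D$ be nearest in direction to $t-z_0$. Put $z_j=z_0+jx$ and $j^*=\lfloor\|z_0t\|/R\rfloor$. Travel to $[z_0]$, run the blocks from $[z_j]$ to $[z_{j+1}]$ for $0\le j<j^*$, and finish by safe routing.
\end{enumerate}
These rules do not refer to $\lambda$. The statements below hold with high probability, and we assume $\Ev$.

\emph{Phase 1 ends after $O(\sqrt n)$ steps, with slack $\Omega(\sqrt n)$.} If the initial slack is positive, it is linear in $n$, and the phase ends after $O(1)$ steps. It vanishes in only two cases.

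If $t$ is on a cone boundary of $s$, safe routing follows the side path of the line $st$. After a progress $x_1$, the slack is $(2-\tau_2+o(1))x_1-O(\log n)$.

If, in the \half, $t$ is on the bisector of a negative cone, safe routing is forward-routing in a fixed cone. In the notation following Lemma~\ref{l:safe}, each step has length at most $\delta'$ and decreases $\bar\Phi$ by $2\delta+\delta'$. So it adds at least $2\delta$ to the slack, and these amounts are i.i.d.\ and positive.

In both cases the slack after $m=\Theta(\sqrt n)$ steps is $\Omega(m)$. Thus the phase ends after $O(\sqrt n)$ steps, and at that moment $S\ge n/m=\Omega(\sqrt n)$.

\emph{Phase 2 has length $O(n^{1/4})$, and $N/n=1+O(n^{-1/20})$.} The heights of blue steps are i.i.d., with mean $\sqrt{\pi/2}$ and a Gaussian tail. By Chernoff's bound and the Slivnyak--Mecke formula, $j$ steps gain a height $j\sqrt{\pi/2}+O(n^{1/5})$, simultaneously for all $j\le n^{1/3}$ and all starting vertices within distance $n$ of $s$. The presence of $s$ only splits a path into two such paths and one edge. So $m'=\Theta(n^{1/4})$, and the claim follows. The slack is still $\Omega(\sqrt n)$.

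\emph{Phase 3.} Fix deterministic values of $N=(1+o(1))n$, of $z_0$ within distance $o(n)$ of $s$, and of $x$. Let $W_j$ be the length of the $j$-th block in $X$, replaced by zero if the locality hypothesis fails at $z_j$ for $r=\Theta(\log n)$. On $\Ev$ no replacement occurs. The $W_j$ are $O(\log n)$, and they split into $O(\log n)$ classes of independent variables. By Hoeffding's inequality in each class,
\begin{equation}\label{e:blocks}
\sum_{i<j}W_i\le j\bigl(\rho(x)+5\varepsilon R\bigr)+n^{1/3}
\end{equation}
except with probability $\exp(-\Omega(n^{1/3}/\log^3n))$. There are polynomially many choices of $(N,z_0,x,j)$, so~\eqref{e:blocks} also holds for those made by the algorithm. The points $s$ and $t$ affect $O(\log n)$ blocks and change the sum by $O(\log^2n)$.

We check that the budget does not interrupt the blocks. We have
\[
t-z_j=\Bigl(1-\frac{jR}{\|z_0t\|}\Bigr)(t-z_0)+O(\varepsilon jR).
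\]
As $\bar\Phi$ is homogeneous, Lipschitz and at least $\sqrt3$ times the norm,
\[
\bar\Phi(t-z_j)\le\bar\Phi(t-z_0)-\bigl(\sqrt3-O(\varepsilon)\bigr)jR .
\]
By part (c), $\rho(x)<1.2R$. So, for small $\varepsilon$, the slack at $[z_j]$ is at least $\Omega(\sqrt n)-O(n^{1/3})$. Within a block it varies by $O(\log n)$. It therefore stays positive.

Finally, $\|z_{j^*}t\|=O(\varepsilon n)$, so the last safe route has length $O(\varepsilon n)$. By~\eqref{e:blocks}, the total length is at most $\rho(t-s)+O(\varepsilon n)$ with high probability. The ratio never exceeds $3$, so the bound holds in expectation too.

Phases 1 and 2 do not depend on $\varepsilon$, and the estimates of Phase 3 are uniform in the direction. With unbounded memory, we can let $\varepsilon$ be a function of $N$ that tends to zero slowly enough. This gives the last assertion of (b).
\end{proof}

\begin{theorem}\label{t:memoryless}
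The memoryless algorithms of Sections~\ref{s:mtheta} and~\ref{s:mneg} are optimal in the worst case. As $\lambda\to\infty$, their expected routing ratios converge to the following values, where for negative routing we assume $\theta<\frac\pi6$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Routing & limit & supremum & average & memoryless in \cite{BDD}\\\hline
$\Theta_6$ & $2\tau_3\sin(\frac\pi6-\theta)+2\tau_1\sin\theta$ & $1.150$ & $1.124$ & $1.2160$ and $1.1612$\\
Negative & $2\tau_2\sin(\frac\pi6-\theta)+2\tau_4\sin\theta$ & $1.236$ & $1.218$ & $1.5800$ and $1.4306$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The worst case is Lemma~\ref{l:wc}. As the ratios are bounded, it suffices to prove convergence in probability, and we assume $\Ev$. Fix $\eta>0$. We follow the route until $\|pt\|\le\eta n$, since the rest has length at most $3\eta n$. Until then the far corner is not empty.

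In the \tsix, this gives $\Phi(p)=\Psi(t-p)$. A proposed step makes an angle of at most $\frac\pi3$ with every $e_i$ that attains the maximum in $\Psi$ at either of its ends. It therefore decreases $\Psi$ by at least its length, and is accepted.

By symmetry, write $t-p=\alpha e_0+\beta f$, where initially
\[
\alpha_0=2n\sin\bigl(\tfrac\pi6-\theta\bigr),\qquad\beta_0=2n\sin\theta .
\]
As long as the angle of $t-p$ with $e_0$ is in $(-\frac\pi{12},\frac\pi4)$, Lemma~\ref{l:sc} applies. By the law of large numbers, and up to errors $o(n)$, second-chance steps change only $\alpha$ and forward steps change only $\beta$. The former are taken only while $\alpha=\Omega(\eta n)$, and the latter only while $\beta=\Omega(\eta n)$. Hence $\alpha,\beta\ge-o(n)$ throughout, and the angle stays in the required interval. The length travelled is $\tau_3(\alpha_0-\alpha)+\tau_1(\beta_0-\beta)+o(n)$, and at the end $\alpha$ and $\beta$ are $O(\eta n)$. Letting $\eta\to0$ gives the first formula.

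For negative routing, write $t-p=\alpha e_1+\beta f$, with the same initial values. Here $\alpha_0$ is linear in $n$. By Lemma~\ref{l:one}, the flat steps keep $\alpha=\alpha_0+o(n)$, so the near corner stays green. They continue until this corner is empty, which happens with $\beta=O(\log n)$. Their length is thus $\tau_4\beta_0+o(n)$. From then on, the route follows the side path of the fixed line through $t$ parallel to $e_1$. This contributes $\tau_2\alpha_0+O(\eta n)$, which gives the second formula.

Finally, $2c_1\sin(\frac\pi6-\theta)+2c_2\sin\theta$ is at most $\sqrt{c_1^2+(2c_2-\sqrt3c_1)^2}$, and its average is $\frac6\pi(2-\sqrt3)(c_1+c_2)$. This gives the numerical values.
\end{proof}

\begin{remark}
When $\theta=\frac\pi6$ exactly, the near corner may change many times, and we have not analyzed memoryless negative routing in that direction. One read-only bit removes the exception: record which corner is near at $s$, and treat it as the near one throughout. The argument for (C) applies to the potential $2r+\sigma$ of that corner, so the worst case is unchanged. Lemma~\ref{l:one} then gives the limit $\tau_4$ at $\theta=\frac\pi6$, to be compared with $1.4041$ for the constant-memory algorithm of~\cite{BDD}.
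\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BTZ} F.~Baccelli, K.~Tchoumatchenko and S.~Zuyev. Markov paths on the Poisson--Delaunay graph with applications to routing in mobile networks. \emph{Adv. Appl. Probab.} 32:1--18, 2000.
\bibitem{BGHI} N.~Bonichon, C.~Gavoille, N.~Hanusse and D.~Ilcinkas. Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces. In \emph{Proc. WG}, pages 266--278, 2010.
\bibitem{BM} N.~Bonichon and J.-F.~Marckert. Asymptotics of geometrical navigation on a random set of points in the plane. \emph{Adv. Appl. Probab.} 43, 2011.
\bibitem{Bor} C.~Bordenave. Navigation on a Poisson point process. \emph{Ann. Appl. Probab.} 18, 2008.
\bibitem{BDD} P.~Bose, J.-L.~De~Carufel and O.~Devillers. Expected complexity of routing in $\Theta_6$ and half-$\Theta_6$ graphs. arXiv:1910.14289, 2019.
\bibitem{BDS} P.~Bose, J.-L.~De~Carufel and J.~Stuart. Tight routing and spanning ratios of arbitrary triangle Delaunay graphs. arXiv:2506.12625, 2025.
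\bibitem{BFRV} P.~Bose, R.~Fagerberg, A.~van~Renssen and S.~Verdonschot. Optimal local routing on Delaunay triangulations defined by empty equilateral triangles. \emph{SIAM J. Comput.} 44(6):1626--1649, 2015.
\bibitem{CD} N.~Chenavier and O.~Devillers. Stretch factor of long paths in a planar Poisson--Delaunay triangulation. arXiv:1607.05770, 2016.
\bibitem{Chew} L.~P.~Chew. There are planar graphs almost as good as the complete graph. \emph{J. Comput. System Sci.} 39:205--219, 1989.
\bibitem{CSST} D.~Coupier, K.~Saha, A.~Sarkar and V.~C.~Tran. The 2d-directed spanning forest converges to the Brownian web. \emph{Ann. Probab.} 49, 2021.
\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
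\bibitem{MNS} M.~Mahdian, H.~Nazerzadeh and A.~Saberi. Online optimization with uncertain information. \emph{ACM Trans. Algorithms} 8(1), 2012.
\end{thebibliography}

\end{document}
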